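\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\Eb}{\overline E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\head}[1]{\vskip 0.1in\noindent{\bf #1}\newline}

\begin{document}

\title{Sharp bounds and a virial theorem relating generalized Komar energy\\
to ADM mass in dynamical spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the ADM mass $M$ with the generalized Komar energy $E$ of the
normal evolution vector in asymptotically-flat spacetimes without symmetry.
A recently proposed criterion for $E=M$, decay of the spatial Einstein tensor
faster than $r^{-3}$, forces $M=0$ and leaves $E$ arbitrary, so a condition on
the slicing is needed. For maximal slicing and standard energy conditions we
prove $0\le E\le4M$ on every slice, and both bounds are optimal even in
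vacuum. For maximal foliations that last for all future time and are uniformly
asymptotically flat outside a cone, we prove a nonlinear virial theorem: the
time average of $E-M$ is given by an isoperimetric deficit of the last slice.
If the slices are diffeomorphic to $\mathbb R^3$ and the volume hidden behind
narrow necks grows subquadratically, the long-time average of $E$ is at least
$M+|P|^2/M$, where $P$ is the ADM momentum. The average equals $M$ for bound
systems, while in a dispersing system it counts radiated energy twice.
\end{abstract}

\maketitle

\section{Introduction}

An isolated system in general relativity can be weighed in two ways. The ADM
mass $M$ is read from the spatial metric of a slice~\cite{ADM}, and the Komar
integral from a timelike vector field~\cite{Komar59}. For the Killing vector of
a stationary spacetime the two agree~\cite{Beig,AM,Chrusciel}. Gourgoulhon and
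Bonazzola derived a relativistic virial theorem from this agreement~\cite{GB}.

For dynamical spacetimes Komar proposed the normal evolution vector of a
foliation in place of the Killing vector, and showed that the resulting energy
$E$ has a nonnegative density on maximal slices~\cite{Komar63}. It has long been
known that an energy read from the lapse need not be the mass~\cite{Misner}.
Shibata, Ury\=u and Friedman gave fall-off conditions sufficient for $E=M$. They
also expressed the difference as a flux of the time derivative of the extrinsic
curvature, whose Newtonian limit involves the moment of inertia~\cite{SUF}.

More recently, Wang and Braunstein stated that, under Weinberg's fall-off
conditions, $E=M$ whenever the spatial Einstein tensor is
$o(r^{-3})$~\cite{WB}. We show that this fails already in Minkowski space. Our
remarks concern their preprint of September 2025. A later paper~\cite{WBW}
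attributes to them a ``momentum-evolution flux'', which suggests a revised
relation of the kind found in Ref.~\cite{SUF}. We have not seen that version,
and we claim no priority for the flux formula.

The flux formula gives neither the sign nor the size of $E-M$, and it does not
say for which physical systems the difference vanishes. We address these
questions for the maximal slicing that Komar chose. Without symmetry or
smallness assumptions, we prove
\begin{equation}
E(t)\le 4M \qquad\text{and}\qquad
\liminf_{T\to\infty}\Eb(T)\ge M+\frac{|P|^2}{M},
\label{summary}
\end{equation}
where $\Eb$ is a time average and the second bound requires the late-time
hypotheses of Section~III. We also give a necessary and sufficient condition for
$\Eb\to M$. The key observation is that a maximal foliation preserves volume, so
that $2(E-M)$ is the second time derivative of an isoperimetric deficit, up to
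errors that average out. This deficit acts as a nonlinear moment of inertia, and
nonnegative scalar curvature bounds it below even when black holes are present.
To our knowledge this identity and the two bounds in Eq.~(\ref{summary}) are new.

Section~II defines $E$ and collects the $3+1$ equations. Section~III lists the
asymptotic conditions. Section~IV reviews the ADM mass, introduces the deficit
and gives the Minkowski example. Section~V states and proves the theorems, and
Section~VI discusses conservation of $E$ and the scope of the hypotheses. We use
$G=c=1$, Latin indices are spatial, and all fields are smooth.

\section{Komar energy of the normal evolution vector}

Let $\Sigma_t$ be a spacelike foliation with lapse $N>0$, future unit normal
$n$ and induced metric $\gamma$, and let $\xi=Nn$. We carry the spatial
coordinates along $\xi$, so that $g=-N^2dt^2+\gamma$ and $\xi=\partial_t$.
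Since $\xi^\flat=-N^2dt$, the Komar integral over the boundary of a region
$\Omega\subset\Sigma_t$, with outward unit normal $\nu$, is
\begin{equation}
E[\partial\Omega]=\frac1{8\pi}\oint_{\partial\Omega}d\xi^\flat(n,\nu)\,dA
=\frac1{4\pi}\oint_{\partial\Omega}\partial_\nu N\,dA .
\end{equation}
The generalized Komar energy $E(t)$ is its limit on large spheres. We use the
weighted time average
\begin{equation}
\Eb(T)=\frac2{T^2}\int_0^T(T-t)\,E(t)\,dt .
\end{equation}
If $E(t)$ or its ordinary time average converges, then $\Eb$ has the same limit.

Write $D$, $\Delta$, $\cR_{ij}$, $\cR$ and $\cG_{ij}$ for the connection,
Laplacian, Ricci tensor, scalar curvature and Einstein tensor of $\gamma$. Let
$\rho$, $J_i$ and $S_{ij}$ be the energy density, momentum density and stress
measured by $n$, and put $S=\gamma^{ij}S_{ij}$. With
$\partial_t\gamma_{ij}=-2NK_{ij}$, the Einstein equations read~\cite{Gourgoulhon}
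\begin{align}
&\cR=16\pi\rho+|K|^2-(\tr K)^2,\qquad
D^j(K_{ij}-\gamma_{ij}\tr K)=8\pi J_i, \label{constraints}\\
&\partial_tK_{ij}=-D_iD_jN+N\bigl[\cR_{ij}+K_{ij}\tr K-2K_{ik}K^k{}_j
-8\pi S_{ij}+4\pi(S-\rho)\gamma_{ij}\bigr]. \label{evolution}
\end{align}
The foliation is maximal if $\tr K=0$. The volume element is then independent of
$t$, and
\begin{equation}
\Delta N=\bigl[\,|K|^2+4\pi(\rho+S)\bigr]N. \label{lapse}
\end{equation}
By \emph{the energy conditions} we mean $-\rho\le S\le3\rho$. The first
inequality follows from the strong energy condition and the second from the
dominant one. In a maximal foliation they give
\begin{equation}
\cR\ge0,\qquad 0\le\Delta N\le\cR N. \label{lapseineq}
\end{equation}

\section{Asymptotically-Flat Spacetimes}

\subsection{Conditions on one slice}

Slices are connected and complete, with one end, and have no boundary unless we
say so. We call a slice \emph{asymptotically flat} if the end has coordinates in
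which $h_{ij}=\gamma_{ij}-\delta_{ij}$ lies in the weighted H\"older space
$C^{2,\alpha}_{-\tau}$ and
\begin{align}
|h|+|x||\partial h|+|x|^2|\partial^2h|+|x||K|+|N-1|+|x||\partial N|
&\le C|x|^{-\tau}, \label{AF1}\\
|\rho|+|J_i|+|S_{ij}|&\le C|x|^{-2-2\tau}, \label{AF2}
\end{align}
for some $\tau\in(\frac12,1)$. Only spatial derivatives are meant. Both the
York-lite and the Weinberg conditions of Ref.~\cite{WB} imply Eq.~(\ref{AF1}).
Any matter decay $O(|x|^{-3-\epsilon})$ gives Eq.~(\ref{AF2}) for $\tau$ close to
$\frac12$.

\subsection{Conditions at late times}

Now let the foliation be $[0,\infty)\times\Sigma$. We call it \emph{uniformly
asymptotically flat beyond speed} $\lambda_0\ge0$ if its slices are
asymptotically flat and, for each $\lambda>\lambda_0$, there are $C$ and $r_0$
independent of $t$ such that Eqs.~(\ref{AF1}) and~(\ref{AF2}) hold for
$|x|\ge r_0+\lambda t$. For $\lambda_0\ge1$ this asks nothing of the sources or
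of the wave zone.

The condition may be checked in coordinates with a shift $\beta$, provided that
$\partial^k\beta=O(|x|^{-1-k})$ uniformly in these regions for $k\le3$. Indeed,
the flow of $\xi$ then displaces points by $O(t/|x|)=O(1)$, and the $k$th
derivatives of the displacement are $O(|x|^{-k})$.

One theorem also needs a condition on the interior. We say that the
\emph{hidden volume is subquadratic} if every bounded smooth region
$\Omega\subset\Sigma_t$ has volume and boundary area satisfying
\begin{equation}
|\Omega|\le C_*|\partial\Omega|^{3/2}+w(t),\qquad 0\le w(t)=o(t^2), \label{hidden}
\end{equation}
for some constant $C_*$, however large. By the relative isoperimetric inequality,
this holds if removing a set of volume $o(t^2)$ leaves the slices uniformly
bi-Lipschitz to the exterior of a Euclidean ball, or of several well-separated
balls. For comparison, the maximal volume inside a Schwarzschild black hole grows
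linearly in time~\cite{Estabrook,CR}.

\section{ADM mass and isoperimetric deficit}

From now on $B$ is a large coordinate ball $|x-a|\le r$ with $|a|\le r/2$, or the
compact part of the slice bounded by the sphere $\partial B$. We write $B_r$ when
$a=0$. Extend $h$ smoothly from the outside of $B$ to $\mathbb R^3$, with
$|h|\le\frac12$, and set
\begin{equation}
\varrho=\frac1{16\pi}(\partial_i\partial_jh_{ij}-\partial_i\partial_ih_{jj}),\qquad
m(B)=\int_B\varrho\,d^3x .
\end{equation}
This is Weinberg's energy density of matter and gravitation
together~\cite{Weinberg}, and $m(B)$ equals the ADM surface integral over
$\partial B$. The ADM mass and momentum are
\begin{equation}
M=\lim_{r\to\infty}m(B_r),\qquad
P_i=\lim_{r\to\infty}\frac1{8\pi}\oint_{\partial B_r}(K_{ij}-\gamma_{ij}\tr K)\nu^jdA .
\end{equation}
By Eq.~(\ref{constraints}), $\varrho=O(|x|^{-2-2\tau})$ outside $B$. In a maximal
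foliation $\Delta N$ obeys the same bound. Hence
\begin{equation}
m(B)=M+O(r^{1-2\tau}),\qquad E[\partial B]=E+O(r^{1-2\tau}), \label{tails}
\end{equation}
the second estimate for maximal foliations.

We need two linear identities. The linearized Einstein tensor $\cG^{\rm lin}$ of
$h$ is divergence free and has trace $-8\pi\varrho$. Integrating the divergence of
$\cG^{\rm lin}_{ij}(x-a)^j$ over $B$, and using
$\cG-\cG^{\rm lin}=O(r^{-2-2\tau})$ on $\partial B$, gives the known
formula~\cite{AH,SUF,MT}
\begin{equation}
r\oint_{\partial B}\cG_{\nu\nu}\,dA=-8\pi\,m(B)+O(r^{1-2\tau}). \label{Gflux}
\end{equation}
Next, two integrations by parts give, with Euclidean normal and measures,
\begin{equation}
\frac12\int_Bh_{ii}-\frac r4\oint_{\partial B}(h_{ii}-h_{\nu\nu})
=2\pi\int_B\bigl(r^2-|x-a|^2\bigr)\varrho . \label{linear}
\end{equation}
For $a=0$ and a fixed extension, the right side is $2\pi Mr^2+o(r^2)$. In a
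uniformly asymptotically flat foliation $h$ changes by $O(|x|^{-1-\tau})$ between
two given times, so the left side changes by $o(r^2)$. Thus $M$ is conserved. We
evaluate $P$ on $\Sigma_0$.

For a region $\Omega$ with $|\partial\Omega|=4\pi R^2$, define the deficit
\begin{equation}
I(\Omega)=\frac23R^3+MR^2-\frac{|\Omega|}{2\pi}
=R^2\bigl[M-m_{\rm iso}(\Omega)\bigr], \label{deficit}
\end{equation}
where $m_{\rm iso}=(|\Omega|-\frac{4\pi}3R^3)/(2\pi R^2)$ is Huisken's
isoperimetric mass~\cite{Huisken,FST}. We write $I_t$ for the deficit on
$\Sigma_t$. The left side of Eq.~(\ref{linear}) is the part of
$|B|-\frac{4\pi}3R^3$ that is linear in $h$. Using Eq.~(\ref{tails}) and
$R=r+O(r^{1-\tau})$, we therefore have
\begin{equation}
I(B)=\int_B|x-a|^2\varrho\,d^3x+O\Bigl(r^{3-2\tau}+\int_B|h|^2d^3x+Z\Bigr),
\label{inertia}
\end{equation}
where $Z$ is the absolute difference between the true volume of $B$ and its
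volume in the metric $\delta+h$. So for weak fields $I$ is the moment of inertia.

We shall quote three theorems on asymptotically flat manifolds with $\cR\ge0$. A
bounded region is \emph{outward minimizing} if no bounded region containing it has
smaller boundary area.
\begin{itemize}
\item[(i)] $M\ge0$, with equality only for Euclidean space~\cite{SY,Bartnik}.
\item[(ii)] If there is a compact minimal boundary, then $M\ge\mathcal C$. Here
$\mathcal C=\inf\frac1{4\pi}\int|Df|^2$ is the capacity, the infimum being over
$f$ that vanish on the boundary and tend to $1$ at infinity~\cite{Bray}.
\item[(iii)] If the manifold is diffeomorphic to $\mathbb R^3$ and $\Omega$ is
outward minimizing with smooth connected boundary of area $4\pi R^2$ and mean
curvature $H$, then the Hawking mass
$\frac R2\bigl(1-\frac1{16\pi}\oint H^2dA\bigr)$ is at most $M$. See
Ref.~\cite{HI}, and Ref.~\cite{BFM} for all $\tau>\frac12$.
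\end{itemize}
Let $\fm_t(s)$ be the supremum of $0$ and of the Hawking masses of all boundaries
in $\Sigma_t$ of the kind in (iii) with $R\le s$. It measures how much mass can be
enclosed within areal radius $s$. It is nondecreasing in $s$, and
$0\le\fm_t\le M$.

Finally we explain why the slicing must be restricted. By Eq.~(\ref{Gflux}), the
hypothesis $\cG_{ij}=o(|x|^{-3})$ of Ref.~\cite{WB} forces $M=0$. It does not force
$E=0$. In Minkowski space with inertial time $t_0$, define $t$ by
\begin{equation}
t_0=t-e\,\eta(|x|/L)\,\zeta(t/|x|). \label{example}
\end{equation}
Here $e$ is any real number, $L\gg|e|$, the cutoff $\eta$ is $0$ on $[0,1]$ and $1$
on $[2,\infty)$, and $\zeta$ has compact support with $\zeta(y)=y$ near $0$. All
spacetime derivatives of order $k$ of the last term are $O(|x|^{-k})$, so
Weinberg's conditions hold uniformly in time. On each slice, for large $|x|$, we
have $t_0=tf$ with $f=1-e/|x|$, and hence
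\begin{equation}
\gamma=\delta-t^2df\otimes df,\qquad N=f\,(1-t^2|\partial f|^2)^{-1/2}.
\end{equation}
Thus $\cG_{ij}=O(|x|^{-6})$ and $M=0$, while $E=e$. The proof in Ref.~\cite{WB}
treats the derivative of the normal $\nu$ as $O(r^{-2})$, whereas it is of order
$r^{-1}$. The term lost in this way equals $E$.

\section{Comparison of ADM mass and Komar energy in maximal foliations}

We first state all the results and then prove them.

\head{Theorem 1 (for a single slice):}
On an asymptotically flat slice of a maximal foliation obeying the energy
conditions,
\begin{equation}
0\le E\le4M, \label{bound}
\end{equation}
and $E=4M$ only if the slice is flat. Neither bound can be improved, even for
vacuum data on $\mathbb R^3$. If instead the slice has a compact minimal boundary
of capacity $\mathcal C$, on which $N$ takes any nonnegative values, then
\begin{equation}
E+3\,\mathcal C\le4M. \label{boundcap}
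\end{equation}

The lower bound in Eq.~(\ref{bound}) is Komar's~\cite{Komar63}. The static
Schwarzschild exterior, where $E=\mathcal C=M$, gives equality in
Eq.~(\ref{boundcap}). Since $E/M$ can be near $0$ or near $4$ at one instant, a
general equality can be expected only on average.

\head{Theorem 2 (virial theorem):}
Let a maximal foliation be uniformly asymptotically flat beyond speed
$\lambda_0$. For each $\lambda>\lambda_0$,
\begin{equation}
\Eb(T)=M+\frac{I_T(B_{\lambda T})}{T^2}+O(T^{1-2\tau}). \label{virial}
\end{equation}
In particular, $\Eb(T)\to M$ if and only if the isoperimetric mass of
$B_{\lambda T}\subset\Sigma_T$ tends to $M$.

\vskip 0.1in
No energy condition is needed here. The history of $E-M$ is summed up by one area
and one volume on the last slice, and this lets us determine its sign.

\head{Theorem 3 (for the long-time average):}
In the setting of Theorem 2, suppose that $\Sigma$ is diffeomorphic to
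$\mathbb R^3$, the energy conditions hold, $M>0$, and the hidden volume is
subquadratic. Then for each $\lambda>0$, as $T\to\infty$,
\begin{equation}
\Eb(T)\ge M+\frac{|P|^2}M+2\int_0^\lambda\bigl[M-\fm_T(vT)\bigr]v\,dv-o(1).
\label{lower}
\end{equation}
Consequently
\begin{equation}
M+\frac{|P|^2}M\le\liminf_{T\to\infty}\Eb(T)\le\limsup_{T\to\infty}\Eb(T)\le4M .
\end{equation}
Moreover, $\Eb(T)\to M$ is possible only if $P=0$ and $\fm_T(vT)\to M$ for every
$v>0$.

\vskip 0.1in
Thus equality on average requires that no part of the mass escape at a nonzero
speed. The first corollary is a converse.

\head{Corollary 1 (for bound systems):}
In Theorem 2 let $\lambda_0=0$, and suppose that $|K|\le C_1|x|^{-2}$ in each of the
regions $|x|\ge r_0+\lambda t$, with $C_1$ independent of $\lambda$. Then
\begin{equation}
\lim_{T\to\infty}\frac1T\int_0^TE(t)\,dt=M .
\end{equation}
If $E$ is also conserved, then $E=M$ on every slice.

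\vskip 0.1in
This covers any maximal foliation that obeys the York-lite conditions and
Eq.~(\ref{AF2}) uniformly in time outside a ball of radius $o(t)$, whatever
happens inside that ball. The spatial Einstein tensor needs no extra decay.

To describe escaping energy, we say that a foliation as in Theorem~2 has
\emph{velocity distribution} $\mu$ if the following holds for some
$\lambda>\lambda_0$. The field $h$ on $\Sigma_T$ has an extension into
$B_{\lambda T}$, as in Section~IV, such that
$Z+\int_{B_{\lambda T}}|h|^2d^3x=o(T^2)$, and the rescaled energy densities
$T^3\varrho(Tv)$ converge as distributions in $v\in\mathbb R^3$ to a nonnegative
measure $\mu$. This allows strong fields in cores of volume $o(T^2)$. Coulomb and
radiation fields of size $1/r$ contribute only $O(T)$ to $\int|h|^2$.

\head{Corollary 2 (for dispersing systems):}
If the foliation has velocity distribution $\mu$, then $\int d\mu=M$,
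$\int v\,d\mu=P$, and
\begin{equation}
\lim_{T\to\infty}\Eb(T)=M+\int|v|^2d\mu(v). \label{scatter}
\end{equation}
The limit equals $M$ if and only if $\mu$ is concentrated at $v=0$. If $\mu$ is
supported in $|v|\le1$, the limit is at most $2M$, with equality if and only if
$\mu$ is concentrated on $|v|=1$.

\vskip 0.1in
For bodies with energies $\mathcal E_k$ and final velocities $v_k$, accompanied by
radiation of energy $\mathcal E_{\rm rad}$, the limit is
$M+\sum_k\mathcal E_k|v_k|^2+\mathcal E_{\rm rad}$. A single body without radiation
gives $M+|P|^2/M$, the lower bound of Theorem~3. The double weight of radiation is
familiar from Tolman's weak-field analysis of light~\cite{Tolman}. For small vacuum
data, the effect of the outgoing flux on the maximal lapse appears in the
asymptotics of Christodoulou and Klainerman~\cite{CK}.

\head{Proof of Theorem 1:}
We compare both energies with the forms $Q_k(f)=\int(k|Df|^2+\cR f^2)\,dV$. Let
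$f-1=O(|x|^{-\tau})$ and $\partial f=O(|x|^{-1-\tau})$, with $f=0$ on the boundary
if there is one. With $N_\epsilon=N+\epsilon$, Picone's identity reads
\begin{equation}
|Df|^2+\frac{\Delta N}{N_\epsilon}f^2
=N_\epsilon^2\Bigl|D\frac f{N_\epsilon}\Bigr|^2
+D^i\Bigl(\frac{f^2D_iN}{N_\epsilon}\Bigr).
\end{equation}
By Eq.~(\ref{lapseineq}), $\Delta N/N_\epsilon\le\cR$. The divergence integrates to
$4\pi E/(1+\epsilon)$, because $2\tau>1$. Letting $\epsilon\to0$ gives
\begin{equation}
4\pi E\le Q_1(f). \label{picone}
\end{equation}

We now use the conformal deformation of Schoen and Yau~\cite{SY}. Since $\cR\ge0$,
there is a positive solution of $8\Delta u=\cR u$ with
$u-1\in C^{2,\alpha}_{-\tau}$, and with $\partial_\nu u=0$ on any boundary.
Integration by parts gives $Q_8(u)=8\oint_\infty\partial_\nu u\,dA$. The metric
$u^4\gamma$ is scalar flat and has mass
\begin{equation}
\widetilde M=M-\frac1{2\pi}\oint_\infty\partial_\nu u\,dA=M-\frac{Q_8(u)}{16\pi}.
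\label{confmass}
\end{equation}
If there is no boundary, (i) and Eq.~(\ref{picone}) give
\begin{equation}
16\pi M\ge Q_8(u)\ge4\pi E+7\int|Du|^2dV .
\end{equation}
Also $4\pi E=\int\Delta N\,dV\ge0$. If $E=4M$, then $u=1$, so $\cR=0$. Then
Eq.~(\ref{lapseineq}) gives $E=0$, so $M=0$ and the slice is flat.

If there is a minimal boundary, it remains minimal for $u^4\gamma$. Let $z$ solve
$8\Delta z=\cR z$ with $z=0$ on the boundary and $z-1\in C^{2,\alpha}_{-\tau}$. The
maximum principle gives $0\le z\le u$. The function $z/u$ is harmonic for
$u^4\gamma$, so the capacity in that metric is
\begin{equation}
\widetilde{\mathcal C}=\frac1{4\pi}\oint_\infty(u\,\partial_\nu z-z\,\partial_\nu u)\,dA
=\frac{Q_8(z)-Q_8(u)}{32\pi}.
\end{equation}
By (ii), $\widetilde M\ge\widetilde{\mathcal C}$. With Eqs.~(\ref{confmass})
and~(\ref{picone}) this yields
\begin{equation}
16\pi M\ge\tfrac12\bigl[Q_8(u)+Q_8(z)\bigr]\ge Q_4(z)
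=Q_1(z)+3\int|Dz|^2dV\ge4\pi E+12\pi\,\mathcal C .
\end{equation}

It remains to show that Eq.~(\ref{bound}) is optimal. Time-symmetric vacuum
waves~\cite{Brill} have $M>0$, while Eq.~(\ref{lapse}) gives $N=1$ and $E=0$. For the
upper bound, take a nonzero, compactly supported, transverse trace-free tensor $Y$
on Euclidean space. The linearized Cotton--York tensor of a generic compactly
supported perturbation is one. Let $\psi\to1$ solve
$8\partial_i\partial_i\psi=-\epsilon^2|Y|^2\psi^{-7}$. A solution exists between the
subsolution $1$ and the supersolution $1+\epsilon^2U$, where $U$ is the decaying
solution of $8\partial_i\partial_iU=-|Y|^2$. Then $\gamma=\psi^4\delta$ and
$K=\epsilon\psi^{-2}Y$ are maximal vacuum data, and they extend to a maximal foliation
for a short time~\cite{CK}. We have
\begin{equation}
M=\frac{\epsilon^2}{16\pi}\int|Y|^2\psi^{-7}d^3x,\qquad
E=\frac{\epsilon^2}{4\pi}\int N|Y|^2\psi^{-6}d^3x .
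\end{equation}
Both $\psi$ and $N$ equal $1+O(\epsilon^2)$ uniformly, so $E/M\to4$ as
$\epsilon\to0$. \qed

\head{Proof of Theorem 2:}
Fix a ball $B$ in the comoving coordinates. Let $\sigma$ be the induced metric of
$\partial B$, and put
\begin{equation}
\kappa=\sigma^{ij}K_{ij},\qquad q(t)=-\frac r{8\pi}\oint_{\partial B}\kappa\,dA .
\end{equation}
We begin with a finite-radius form of the flux formula of Refs.~\cite{Beig,SUF}.

\head{Lemma 1:}
In a maximal foliation, as long as Eqs.~(\ref{AF1}) and~(\ref{AF2}) hold on and
outside $\partial B$ with a fixed constant $C$,
\begin{equation}
\frac{dq}{dt}=E(t)-M+O(r^{1-2\tau}),\qquad
\frac{d}{dt}I_t(B)=2q+O(r^{2-2\tau}). \label{LJ}
\end{equation}
The error constants depend only on $C$, $\tau$ and $M$.

\head{Proof of Lemma 1:}
The time derivatives of $\sigma$ and $dA$ are linear in $K$, so
$\partial_t(\kappa\,dA)=[\sigma^{ij}\partial_tK_{ij}+O(|K|^2)]\,dA$. Trace
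Eq.~(\ref{evolution}) over $\partial B$, using
\begin{equation}
\sigma^{ij}D_iD_jN=\Delta_\sigma N+H\partial_\nu N,\qquad
\sigma^{ij}\cR_{ij}=\tfrac12\cR-\cG_{\nu\nu}.
\end{equation}
The matter terms, $\cR$, $|K|^2$ and $(N-1)\cG$ are all $O(r^{-2-2\tau})$, and
$H=2/r+O(r^{-1-\tau})$. Hence
\begin{equation}
\partial_t(\kappa\,dA)=-\Bigl[\Delta_\sigma N+\frac2r\partial_\nu N+\cG_{\nu\nu}
+O(r^{-2-2\tau})\Bigr]dA .
\end{equation}
Multiply by $-r/8\pi$ and integrate. The first term drops out, and
Eqs.~(\ref{tails}) and~(\ref{Gflux}) give the first claim.

The volume of $B$ is constant, and its boundary area obeys
$\dot A=-\oint N\kappa\,dA$. Differentiating Eq.~(\ref{deficit}) therefore gives
\begin{equation}
\frac d{dt}I_t(B)=-\frac{R+M}{4\pi}\oint_{\partial B}N\kappa\,dA .
\end{equation}
Since $(R+M)N=r+O(r^{1-\tau})$ and $\oint|\kappa|\,dA=O(r^{1-\tau})$, the second
claim follows. \qed

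\vskip 0.1in
Now take $r=\lambda T$ and $a=cT$, with $c\in\mathbb R^3$ fixed. We require either
$c=0$ and $\lambda>\lambda_0$, or $\lambda>2\max(\lambda_0,|c|)$. For large $T$,
Lemma~1 applies throughout $0\le t\le T$ with a constant independent of $T$.
Integrating twice gives
\begin{equation}
I_T(B)=I_0(B)+2Tq(0)+T^2\bigl[\Eb(T)-M\bigr]+O(T^{3-2\tau}). \label{twice}
\end{equation}

To evaluate the initial terms, fix one extension of $h$ on $\Sigma_0$. Then
$Z=O(1)$, $\int_B|h|^2=O(r^{3-2\tau})$, and
$\int_B|x|^k|\varrho|=O(r^{k+1-2\tau})$ for $k=1,2$. So Eq.~(\ref{inertia}) gives
\begin{equation}
I_0(B)=M|a|^2+O(r^{3-2\tau}).
\end{equation}
Since $\kappa=-K_{\nu\nu}$, we also have
$8\pi q=\oint K_{ij}(x-a)^i\nu^jdA+O(r^{2-2\tau})$. Now
$D_jx^i=\delta^i_j+O(|x|^{-\tau})$ and $\tr K=0$, so the momentum constraint gives
\begin{equation}
D^j(K_{ij}x^i)=O(|x|^{-1-2\tau}),\qquad D^j(K_{ij}a^i)=O(|a|\,|x|^{-2-2\tau}).
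\end{equation}
Integrate the first expression between a fixed sphere and $\partial B$, and the
second between $\partial B$ and infinity. The result is
$q(0)=-a\cdot P+O(r^{2-2\tau})$. Equation~(\ref{twice}) becomes
\begin{equation}
\Eb(T)=M+2c\cdot P-M|c|^2+\frac{I_T(B)}{T^2}+O(T^{1-2\tau}). \label{offcenter}
\end{equation}
The case $c=0$ is Eq.~(\ref{virial}). The criterion for equality follows from
Eq.~(\ref{deficit}), because $R/T\to\lambda$. \qed

\head{Proof of Theorem 3:}
We need a lower bound on the deficit that is uniform in time. Comparing volumes
with Schwarzschild space through the Hawking mass is an idea of
Huisken~\cite{Huisken}. Jauregui and Lee~\cite{JL} made it quantitative outside all
minimal surfaces, using a modified mean curvature flow in which small components
are treated separately. We must include the volume behind minimal surfaces, since
only the total volume is conserved. We do so by a direct variational argument.

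\head{Lemma 2:}
Let an asymptotically flat slice be diffeomorphic to $\mathbb R^3$, with $\cR\ge0$
and $M>0$, and let it satisfy the inequality in Eq.~(\ref{hidden}) with constants
$C_*$ and $w$. Every bounded smooth region $\Omega_0$ with boundary area $4\pi R^2$
satisfies
\begin{equation}
I(\Omega_0)\ge2\int_0^R\bigl[M-\fm(s)\bigr]s\,ds-C'(M^2R+M^3+w), \label{volcomp}
\end{equation}
where $C'$ depends only on $C_*$.

\head{Proof of Lemma 2:}
The constant $C'$ may change from line to line. Put $b=6M$, and let
$m:[0,\infty)\to(0,2M]$ be continuous with $m(s)>\fm(s)$ for all $s$. Define a $C^1$
function $\phi$ by $\phi(0)=0$ and
\begin{equation}
\phi'(4\pi s^2)=\frac s2\Bigl(1-\frac{2m(s)}s\Bigr)^{-1/2}\qquad(s\ge b),
\end{equation}
with $\phi'$ constant for $s\le b$. Then $\phi'(4\pi s^2)\ge\frac12\max(s,b)$.
Since $2m(s)/s\le\frac23$ for $s\ge b$, expanding the square root and integrating
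gives
\begin{equation}
\frac{4\pi}3R^3\le\phi(4\pi R^2)\le\frac{4\pi}3R^3+4\pi\int_0^Rm(s)\,s\,ds
+C'(M^2R+M^3) \label{phi}
\end{equation}
for every $R\ge0$.

\emph{Step 1: a maximizer.} Choose a smooth, compactly supported function
$0\le\chi\le1$ with $\chi=1$ on $\Omega_0$. On bounded sets of finite perimeter, let
\begin{equation}
\mathcal F(\Omega)=\int_\Omega\chi\,dV-\phi(|\partial\Omega|).
\end{equation}
All large coordinate spheres have positive mean curvature. By the divergence
theorem for their unit normal field, intersecting a set with a large coordinate
ball does not increase its perimeter. We may therefore take a maximizing sequence
inside one such ball containing the support of $\chi$. Its perimeters are bounded,
so compactness and lower semicontinuity give a maximizer $\Omega$, possibly empty.

Since $\phi'\ge b/2$, every bounded competitor $F$ satisfies
\begin{equation}
|\partial\Omega|\le|\partial F|+\frac2b\,|\Omega\setminus F| .
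\end{equation}
So $\Omega$ is outward minimizing and is an almost-minimizer of perimeter. In three
dimensions its boundary is then a compact embedded $C^{1,\alpha}$
surface~\cite{Tamanini}. The first variation of $\mathcal F$ gives
\begin{equation}
H=\chi/\phi'(|\partial\Omega|), \label{EL}
\end{equation}
and elliptic regularity makes $\partial\Omega$ smooth.

\emph{Step 2: all its components have small area.} The finitely many components
$\Omega_i$ have disjoint closures. Each is outward minimizing, because for
$F\supset\Omega_i$,
\begin{equation}
|\partial\Omega_i|\le|\partial(F\cap\Omega)|
\le|\partial F|+|\partial\Omega|-|\partial(F\cup\Omega)|\le|\partial F| .
\end{equation}
In particular the complement of $\Omega_i$ has no bounded component. The slice is
diffeomorphic to $\mathbb R^3$, so $\partial\Omega_i$ is connected.

Write $|\partial\Omega|=4\pi s^2$ and $|\partial\Omega_i|=4\pi s_i^2$, and suppose that
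$s_i\ge b$. The Hawking mass of $\partial\Omega_i$ is at most $\fm(s)<m(s)$. The
function $y^{-2}(1-2m(s)/y)$ decreases for $y\ge3m(s)$, and $s\ge s_i\ge b\ge3m(s)$.
Hence
\begin{equation}
\max_{\partial\Omega_i}H^2>\frac4{s_i^2}\Bigl(1-\frac{2m(s)}{s_i}\Bigr)
\ge\frac4{s^2}\Bigl(1-\frac{2m(s)}s\Bigr)=\frac1{\phi'(|\partial\Omega|)^2}.
\end{equation}
This contradicts Eq.~(\ref{EL}). So $|\partial\Omega_i|<4\pi b^2$ for every $i$.

\emph{Step 3: the maximum is small.} Put $A=|\partial\Omega|$ and fix an integer
$k\ge288\pi C_*^2$. If $A\le4\pi b^2k$, then Eq.~(\ref{hidden}) gives
$|\Omega|\le C'M^3+w$. Otherwise, sort the components into $k$ groups, adding each in
turn to a group of least total area. Every group ends with area at most
$A/k+4\pi b^2\le2A/k$. Applying Eq.~(\ref{hidden}) to each group, and then the lower
bound in Eq.~(\ref{phi}), we get
\begin{equation}
|\Omega|\le kC_*\Bigl(\frac{2A}k\Bigr)^{3/2}+kw
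\le\frac{A^{3/2}}{6\sqrt\pi}+kw\le\phi(A)+kw .
\end{equation}
In both cases
\begin{equation}
|\Omega_0|-\phi(4\pi R^2)=\mathcal F(\Omega_0)\le\mathcal F(\Omega)\le C'(M^3+w).
\end{equation}
With Eqs.~(\ref{deficit}) and~(\ref{phi}), this is Eq.~(\ref{volcomp}) with $m$ in
place of $\fm$. Finally take $m(s)=\epsilon+\epsilon^{-1}\int_s^{s+\epsilon}\fm$ and
let $\epsilon\to0$. Since $\fm$ is monotone and bounded by $M$, this choice is
admissible for $\epsilon\le M$ and converges to $\fm$ almost everywhere. \qed

\vskip 0.1in
The integrand in Eq.~(\ref{lower}) is nonnegative, so it suffices to treat large
$\lambda$. Choose $c=P/M$ in Eq.~(\ref{offcenter}), which makes
$2c\cdot P-M|c|^2=|P|^2/M$. Apply Lemma~2 to $B\subset\Sigma_T$, for which
$R=\lambda T+o(T)$, and substitute $s=vT$. The last term of Eq.~(\ref{volcomp}) is
$o(T^2)$, and Eq.~(\ref{lower}) follows. The upper bound comes from Theorem~1. By
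monotonicity of $\fm_T$, the integral term in Eq.~(\ref{lower}) is at least
$\lambda^2[M-\fm_T(\lambda T)]$. This proves the last assertion. \qed

\head{Proof of Corollary 1:}
Take $B=B_{\lambda T}$ with any $\lambda>0$, and integrate the first relation in
Eq.~(\ref{LJ}) once. We found above that $q(0)=o(T)$. The bound on $K$ gives
$|q(T)|\le\frac12C_1\lambda T+o(T)$. Therefore
\begin{equation}
\limsup_{T\to\infty}\Bigl|\frac1T\int_0^TE\,dt-M\Bigr|\le\frac12C_1\lambda .
\end{equation}
Now let $\lambda\to0$. \qed

\head{Proof of Corollary 2:}
Fix $c$, and let $B$ have center $cT$ and radius $\lambda'T$, where
$\lambda'>2\max(\lambda,|c|)$. The part of $B$ outside $B_{\lambda T}$ adds
$O(T^{3-2\tau})$ to $\int|h|^2$, so the error in Eq.~(\ref{inertia}) is $o(T^2)$. For
$|v|\ge\lambda$ we have $T^3\varrho(Tv)=O(T^{1-2\tau}|v|^{-2-2\tau})$, which tends to
zero in $L^1$. So $\mu$ is supported in $|v|\le\lambda$, and the sharp cutoff at
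$\partial B$ may be replaced by a smooth one. It follows that
$I_T(B)/T^2\to\int|v-c|^2d\mu$. Equation~(\ref{offcenter}) then gives
\begin{equation}
\lim_{T\to\infty}\Eb(T)=M+2c\cdot P-M|c|^2+\int|v-c|^2d\mu
\end{equation}
for every $c$. Comparing powers of $c$ yields the three stated identities. The
remaining claims follow from $\mu\ge0$. \qed

\section{Discussion}

For an unrestricted foliation, the Komar energy of the normal evolution vector can
take any value even in flat spacetime. Maximal slicing ties it to the ADM mass. It
then lies between $0$ and $4M$ at each instant. Under our late-time hypotheses its
average equals $M$ for bound systems and exceeds $M$ when energy escapes.

These results also bear on conservation. Weinberg's conditions give
$\partial_t\partial_iN=O(|x|^{-3})$ and so make $E$ constant, as noted in
Ref.~\cite{WB}. For a bound system in maximal slicing, Corollary~1 then gives the
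equality $E=M$ sought there, now with nonzero mass. The example in
Eq.~(\ref{example}) shows that maximality cannot simply be dropped. Conservation is,
however, a real restriction. A time-symmetric vacuum wave starts with $E=0$, so its
Komar energy cannot be conserved in any evolution to which Theorem~3 applies.

Theorem~1 needs no late-time hypothesis. In the other results, the existence of
the foliation for all future time and its uniform exterior fall-off are assumed. In
spherical symmetry the fall-off follows from Theorem~1, provided the energy
conditions hold and the matter stays within areal radius $r_0+\lambda_0t$. Outside
the matter the maximal slices have~\cite{Estabrook}
\begin{equation}
\gamma^{RR}=F=1-\frac{2M}R+\frac{\Gamma(t)^2}{R^4},\qquad
N=F^{1/2}\Bigl(1+\dot\Gamma\int_R^\infty\frac{ds}{s^2F^{3/2}}\Bigr),
\end{equation}
with shift $N\Gamma/R^2$ and $|K|=\sqrt6\,|\Gamma|/R^3$. Thus $E=M-\dot\Gamma$, and
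Theorem~1 gives $|\dot\Gamma|\le3M$. Hence $\Gamma=O(1+t)$, and the required bounds
hold uniformly outside every cone of speed $\lambda>\lambda_0$.

Two questions remain open. We do not know whether the hidden-volume condition of
Theorem~3 follows from the field equations. We have also proved the upper bound $2M$
on the long-time average only for foliations with a velocity distribution supported
in $|v|\le1$. It would be interesting to know whether $2M$ can replace $4M$ in
Theorem~3.

\end{document}
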